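\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{remark}{Remark}
\DeclareMathOperator*{\E}{\mathbb{E}}
\let\Pr\relax
\DeclareMathOperator*{\Pr}{\mathbb{P}}
\newcommand{\UR}{\mathbf{UR}^{\subset}}
\newcommand{\Find}{\mathbf{Find}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}

\title{Short Proofs of the Optimal Lower Bounds\\ for Spanning Forest Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nelson and Yu proved two optimal lower bounds for finding a spanning forest of an $n$-vertex graph. For every constant $\epsilon>0$:
\begin{itemize}
\item A fully dynamic data structure with failure probability $\delta\in[2^{-n^{1-\epsilon}},1-\epsilon]$ needs $\Omega(n\log(n/\delta)\log^2 n)$ bits of memory.
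\item A distributed sketching protocol with success probability $\epsilon$ needs messages of expected average length $\Omega(\log^3 n)$.
\end{itemize}
We give short, self-contained proofs of both, at full strength, from a single encoding argument. No direct product theorem or earlier communication lower bound is used. The only fact needed from information theory is Shannon's bound on the expected length of a prefix-free code.
\end{abstract}

\section{Introduction}

Suppose edges are inserted into and deleted from a graph on $n$ vertices, and a data structure must then report a spanning forest. Without deletions it suffices to store one forest, in $O(n\log n)$ bits. With deletions, the sketch of Ahn, Guha and McGregor \cite{AGM12} uses $O(n\log^3 n)$ bits, or $O(n\log(n/\delta)\log^2 n)$ bits when tuned to fail with probability $\delta$ \cite[Appendix A]{NY19}. Nelson and Yu \cite{NY19} showed that the extra logarithms are necessary.

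How much work does it take to see this? Their proof passes through $n$ copies of the universal relation problem. A direct product lemma, adapted from \cite{BRWY13}, turns a protocol for $n$ copies into an approximate protocol for one copy, on a perturbed input distribution. The single-copy lower bound of Kapralov et al.\ \cite{KNPWWY17} is then proved again in a form that tolerates both defects.

\paragraph{Contribution I.} We prove the data structure lower bound (Theorem~\ref{thm:ds}) by compressing the whole input directly. One calculation covers the entire range of $\delta$. It rests on two elementary lemmas, each proved in a few lines.

\bigskip

The second theorem of \cite{NY19} concerns distributed sketching, where each vertex sees its own neighborhood and sends one message to a referee. The sketch of \cite{AGM12} gives messages of $O(\log^3 n)$ bits, and this is again optimal. The original proof has an error reduction step of its own, followed by an approximate simulation, and ends by invoking \cite{KNPWWY17}.

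\paragraph{Contribution II.} We deduce the distributed lower bound (Theorem~\ref{thm:dist}) from the same communication bound as the data structure lower bound, by a counting argument.

\bigskip

The theorems are those of \cite{NY19}; what is new is the way they are proved. Section~\ref{sec:overview} describes the ideas and their sources. Section~\ref{sec:dist} treats distributed sketching. Section~\ref{sec:ds} treats data structures and proves the communication bound.

Throughout, $\log$ is to base two, $\epsilon\in(0,1)$ is fixed, $n$ is large, and implied constants may depend on $\epsilon$.

\section{Proof Overview}\label{sec:overview}

In the universal relation problem $\UR$, Alice has a set $S$, Bob has a set $T\subsetneq S$, and Bob must name an element of $S\setminus T$ after one message from Alice. We use a matrix version, with one instance in each row.

\begin{definition}
Let $g,m\ge1$ be integers and let $q\ge2$ be a power of two. In $\Find(g,m,q)$, Alice holds a uniformly random matrix $X\in[q]^{g\times m}$. Bob holds a \emph{query} $A=(A_1,\dots,A_g)$, where $A_i\subseteq[m]$, and the \emph{visible} entries $X_{ij}$ with $j\notin A_i$. The players are deterministic apart from public coins independent of $X$. Alice, who does not know $A$, sends a message $M$. Bob then answers with a pair $(j_i,a_i)$ for each row $i$. His answer is \emph{correct} if
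\[
 j_i\in A_i\quad\text{and}\quad a_i=X_{i,j_i}\qquad\text{for every $i$ with $A_i\neq\emptyset$.}
\]
A protocol has \emph{error} $\delta$ if, for every fixed $A$, the answer is correct with probability at least $1-\delta$ over $X$ and the coins. It has \emph{cost} $C$ if its messages lie in a prefix-free code and $\E|M|\le C$.
\end{definition}

\subsection{Distributed sketching lower bound}

Our hard graphs have the shape introduced in \cite{NY19}. Each of many \emph{centers} is adjacent to some private leaves and to some shared \emph{hubs}, and cannot tell which are which. A spanning forest must exhibit an edge from the center to a hub. The obstacle is that the hubs see these edges too.

Nelson and Yu first use disjoint copies to make the error polynomially small. They then use mutual information and Pinsker's inequality to discard the hubs' messages while keeping the error that small. Yu's lower bound for connectivity \cite{Yu21} has the same outline. We reduce from a problem with many rows, so we only have to preserve a constant success probability, and can afford to guess the hubs' messages. We let $D$ independent instances share hubs that send at most $D$ bits in all. The guess costs a factor $2^D$, which is a factor $2$ per instance. Robinson and Tan \cite{RT26} also argue directly about the messages of the shared vertices, to bound worst-case message length when the error is tiny.

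\subsection{Data structure space lower bound}

The starting point is the encoding argument of \cite{KNPWWY17} for a single instance. A decoder holding $M$ runs Bob repeatedly, and each correct answer gives it one entry for free. Its queries depend on earlier answers, so the error guarantee does not apply to them. To mask this dependence, the encoder reveals a random fraction of about $1/k$ of the unknown entries between queries. Each query is then at most $e^{O(k)}$ times as likely as it would be without adaptivity, and a row of length $m$ lasts for about $k\ln(m/k)$ queries.

This idea, and the product that appears in Lemma~\ref{lem:thin}, are due to \cite{KNPWWY17}; see also \cite[Appendix B]{NY19}. We reveal entries independently, which lets a coupling replace their calculation with binomial coefficients.

For a single instance, the factor $e^{O(k)}$ has to be offset by the error probability, which limits $k$ to $O(\log(1/\delta))$. We need $k=\Theta(\log(g/\delta))$. To get it, we decode the rows one at a time in random order. The decoder knows the earlier rows completely, so it can give them fresh random \emph{decoy} queries in every round. It makes nothing visible in the later rows, so it needs to know nothing about them. The one adaptive coordinate is then hidden among many nonadaptive ones. By a variance bound, it changes the success probability by only $e^{O(k)}\sqrt{\delta/g}$ on average.

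Planting one instance among self-generated ones is a standard device in hardness amplification, going back to Yao \cite{Yao82}. Variance bounds like Lemma~\ref{lem:var} are classical, and are used for parallel repetition by Feige and Kilian \cite{FK00}. Random orderings of the coordinates also appear in \cite{BRWY13,NY19}.

Two recent papers extend the data structure lower bound. Cheung et al.\ \cite{CHHLT26} treat streams with few deletions by refining the framework of \cite{NY19}, including its direct product lemma. Chao et al.\ \cite{CCMW26} determine the space complexity for all $\delta\le1/4$. For unrestricted streams and small $\delta$, they sum a single-instance encoding bound over the rows, with each query deleting from just one row; for larger $\delta$ they invoke \cite{NY19}. Their argument is the closest to ours in structure. The decoys are what allow a row-by-row argument to reach constant $\delta$.

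\section{Distributed Sketching Lower Bound}\label{sec:dist}

The vertices of a graph are labeled by $[n]$. Each vertex sends the referee a binary string, its \emph{sketch}, determined by its label, the labels of its neighbors, and public coins $r$. From $r$ and the $n$ sketches, the referee must output a spanning forest. Any private coins may be included in $r$.

\begin{theorem}[\cite{NY19}]\label{thm:dist}
Suppose that on every $n$-vertex graph, the referee succeeds with probability at least $\epsilon$ and the expected average sketch length is at most $L$. Then $L=\Omega(\log^3 n)$.
\end{theorem}

We use the following communication bound, which is proved in Section~\ref{sec:lb}.

\begin{lemma}\label{lem:main}
Let $0<\delta<1$ and $k=\frac14\ln(g/\delta)$. Suppose $m\ge3k$, and let $R=\lfloor k\ln\frac{m}{3k}\rfloor$. Every protocol for $\Find(g,m,q)$ with error $\delta$ and cost $C$ satisfies
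\[
 C\ \ge\ gR\left((1-\delta-3e^{-k})\log q-1\right).
\]
\end{lemma}

Fix a sketching protocol as in the theorem. Make the sketches prefix-free by rewriting each string of length $\ell$ with $2\ell+1$ bits, and put $L'=4L+2$. We first pass from the average vertex to any given vertex. As in \cite{NY19}, this uses a graph in which most vertices resemble the given one.

\begin{proposition}\label{prop:len}
Label any $n$-vertex graph by a uniformly random bijection with $[n]$. Then every vertex of degree at most $n/2$ has expected sketch length at most $L'$.
\end{proposition}
\begin{proof}
A vertex of degree $d$ sees a uniform label for itself and a uniform set of $d$ other labels. Its expected sketch length is therefore a number $\lambda(d)$ that does not depend on the graph. For $d\le n/2$, the complete bipartite graph $K_{d,n-d}$ has at least $n/2$ vertices of degree $d$. Hence $\lambda(d)/2\le2L+1$.
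\end{proof}

Let $N$ be the largest power of two with $N\le n^{1/8}$.

\begin{proposition}\label{prop:red}
If $L'\le\epsilon N/2$, then $\Find(N,N,N)$ has a protocol with cost $NL'$ and error $1-\epsilon/4$.
\end{proposition}
\begin{proof}
\emph{The protocol.} Let $F(X)$ be the graph on $V=[N]\cup[N]^3$ in which each \emph{center} $i\in[N]$ is joined to the vertices $(i,j,X_{ij})$, $j\in[N]$. The public coins are $r$ and a uniform injection $\beta:V\to[n]$. Alice labels $F(X)$ by $\beta$ and sends the sketches of the $N$ centers. By Proposition~\ref{prop:len}, applied to $F(X)$ padded with isolated vertices, this has cost $NL'$. Bob lists all matrices consistent with the coins, the message and the visible entries. He gives an answer that is correct for as many of them as possible.

Fix a query $A$, and let $p$ be the probability that Bob is correct. We must show $p\ge\epsilon/4$.

\smallskip
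\emph{The hard graph.} Let $D=N^4$. Take independent uniform matrices $X^1,\dots,X^D$ and disjoint graphs $F(X^1),\dots,F(X^D)$. For each triple $(i,j,a)$ with $j\in A_i$, merge its $D$ copies into one vertex, called a \emph{hub}. There are at most $N^3$ hubs, and at most $2N^7\le n/2$ vertices in all. Pad with isolated vertices up to $n$, label by a uniform bijection $\pi$, and run the sketching protocol.

The labels on copy $c$ form a uniform injection $\beta_c:V\to[n]$, independent of $r$ and $X^c$. The sketches of the centers of that copy form exactly Alice's message $M^c$ for input $X^c$ and coins $(r,\beta_c)$.

Let $h$ be the concatenation of the hubs' sketches. Proposition~\ref{prop:len} gives $\E|h|\le N^3L'\le\epsilon D/2$. By Markov's inequality, the event $\cE$ that the referee succeeds and $|h|\le D$ has probability at least $\epsilon/2$.

\smallskip
\emph{A spanning forest answers every copy.} Suppose $A_i\ne\emptyset$, and consider center $i$ of copy $c$ together with its non-hub neighbors. The edges leaving this set are exactly those from the center to the hubs $(i,j,X^c_{ij})$ with $j\in A_i$. Every spanning forest contains one of them. So from the referee's output we extract an answer for each copy: for row $i$, take the first output edge from center $i$ to a hub $(i,j,a)$ and answer $(j,a)$, or answer $(1,1)$ if there is no such edge. When the referee succeeds, all $D$ answers are correct.

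\smallskip
\emph{Guessing the hubs' sketches.} Let $\cV$ consist of $r$, $\pi$, all the messages $M^c$, and the visible entries of all the $X^c$. Once $r$ and $\pi$ are fixed, the rest of $\cV$ constrains each matrix separately. Thus, given $\cV$, the matrices are independent, and $X^c$ is uniform on Bob's list for copy $c$. Let $p_c$ be the probability, given $\cV$, that Bob's answer for copy $c$ is correct. Then $\E p_c=p$, and no fixed answer for copy $c$ is correct with conditional probability above $p_c$.

The sketches of all non-hubs are determined by $\cV$. So, given $\cV$, each candidate value of $h$ determines $D$ answers, and these are all correct with probability at most $\prod_c p_c$. The candidate values form a prefix-free code, so at most $2^D$ of them have length at most $D$. A union bound gives $\Pr(\cE\mid\cV)\le\prod_c(2p_c)$. By the AM--GM inequality,
\[
 \Pr(\cE\mid\cV)\ \le\ \Pr(\cE\mid\cV)^{1/D}\ \le\ \frac2D\sum_{c=1}^D p_c .
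\]
Taking expectations yields $\epsilon/2\le2p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
If $L'>\epsilon N/2$ then $L=\Omega(n^{1/8})$ and we are done. Otherwise apply Lemma~\ref{lem:main} to the protocol of Proposition~\ref{prop:red}, with $g=m=q=N$ and $\delta=1-\epsilon/4$. Here $k=\Theta(\log n)$ and $R=\Theta(\log^2n)$, so
\[
 4L+2\ \ge\ R\big((\epsilon/4-o(1))\log N-1\big)\ =\ \Omega(\log^3n).\qedhere
\]
\end{proof}

\section{Fully Dynamic Spanning Forest Data Structure}\label{sec:ds}

A data structure has failure probability $\delta$ if, after any fixed legal sequence of insertions and deletions, it reports a spanning forest with probability at least $1-\delta$. We do not charge it for storing random bits.

\begin{theorem}[\cite{NY19}]\label{thm:ds}
Let $2^{-n^{1-\epsilon}}\le\delta\le1-\epsilon$. If a fully dynamic spanning forest data structure on $n$ vertices has failure probability $\delta$ and uses $C$ bits of memory, then $C=\Omega(n\log(n/\delta)\log^2n)$.
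\end{theorem}

Section~\ref{sec:red} derives the theorem from Lemma~\ref{lem:main}. Sections~\ref{sec:lemmas} and~\ref{sec:lb} prove that lemma.

\subsection{Reduction from $\Find$}\label{sec:red}

The reduction is the one in \cite{NY19}, written for matrices.

\begin{proof}[Proof of Theorem~\ref{thm:ds}]
Let $g=\lfloor n/2\rfloor$, let $q$ be the largest power of two with $q\le n^{\epsilon/2}$, and let $m=\lfloor g/q\rfloor$. Identify $[g]\cup([m]\times[q])$ with a subset of the vertices. Using the public coins, Alice runs the data structure, inserts the edges $\{i,(j,X_{ij})\}$ for all $i,j$, and sends its $C$ bits of memory. Bob deletes the edges of the visible entries and asks for a spanning forest. If $A_i\neq\emptyset$, vertex $i$ is not isolated. A spanning forest then contains an edge at $i$, whose other endpoint is a correct pair for row $i$. This solves $\Find(g,m,q)$ with cost $C$ and error $\delta$.

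In Lemma~\ref{lem:main} we have $k=\Theta(\log(n/\delta))$ and $k=O(n^{1-\epsilon})$. Hence $m/(3k)=\Omega(n^{\epsilon/2})$ and $R=\Omega(k\log n)$. Also $e^{-k}\le g^{-1/4}=o(1)$. Therefore
\[
 C\ \ge\ gR\big((\epsilon-o(1))\log q-1\big)\ =\ \Omega(n\log(n/\delta)\log^2n).\qedhere
\]
\end{proof}

\subsection{Two probability lemmas}\label{sec:lemmas}

Fix $k>0$ and put $\rho=e^{-1/k}$. To \emph{thin} a set is to keep each element independently with probability $\rho$. Let $\mu_t$ be the distribution of $[m]$ after $t$ thinnings, so that each element is present independently with probability $\rho^t$. The first lemma says that one adaptive removal per step cannot make any outcome much more likely.

\begin{lemma}\label{lem:thin}
Let $B_0=[m]$. Obtain $B_\ell$ from $B_{\ell-1}$ by removing at most one element $y_\ell$, chosen as a function of $B_0,\dots,B_{\ell-1}$, and then thinning. Then $\Pr(B_t=B)\le e^{2k}\mu_t(B)$ for all $t$ and all $B\subseteq[m]$.
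\end{lemma}
\begin{proof}
Toss a thinning coin for every element of $[m]$ in each of the steps $1,\dots,t$, whether or not that element is still present. The set $U$ of elements whose $t$ coins all say ``keep'' has distribution $\mu_t$. We have $U=B_t$ unless, for some removed element $y_\ell$, its coins in steps $\ell,\dots,t$ all say ``keep''.

Condition on $B_1,\dots,B_t$. This fixes the removed elements, which are distinct. The process never looks at the coins of $y_\ell$ in steps $\ell,\dots,t$, so these coins remain independent, with their original bias. Thus
\[
 \Pr(U=B_t\mid B_1,\dots,B_t)\ \ge\ \prod_{u\ge1}(1-\rho^u)\ \ge\ e^{-2k},
\]
where the last step holds because
\[
 -\sum_{u\ge1}\ln(1-\rho^u)=\sum_{u,v\ge1}\frac{\rho^{uv}}{v}=\sum_{v\ge1}\frac1{v(e^{v/k}-1)}\le\sum_{v\ge1}\frac k{v^2}\le2k .
\]
It follows that $\mu_t(B)\ge\Pr(U=B_t=B)\ge e^{-2k}\Pr(B_t=B)$.
\end{proof}

The second lemma says that conditioning on one of many independent variables typically has little effect on the probability of an event.

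\begin{lemma}\label{lem:var}
Let $W$ be a $\{0,1\}$-valued function of finitely many independent random variables $A_i$. Put $w=\E W$ and $w_i(B)=\E(W\mid A_i=B)$. Then $\sum_i\E[(w_i(A_i)-w)^2]\le1-w$.
\end{lemma}
\begin{proof}
The variables $f_i=w_i(A_i)-w$ are independent, have mean zero, and satisfy $\E[(W-w)f_i]=\E[f_i^2]$. Hence $0\le\E[(W-w-\sum_if_i)^2]=w(1-w)-\sum_i\E[f_i^2]$.
\end{proof}

\subsection{$\Find$ lower bound}\label{sec:lb}

We now prove Lemma~\ref{lem:main} by using the protocol to compress $X$. The encoder and decoder share the protocol's coins and all the random choices made below: the order of the rows, the thinning coins and the decoys. These are independent of each other and of $X$.

\paragraph{Encoding.} Write down $M$. Then process the rows in a uniformly random order. For the current row $i$, set $B=[m]$ and perform the following for each round $t=1,\dots,R$.
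\begin{enumerate}
\item Thin $B$, and write down $X_{ij}$ for each column $j$ that is dropped. Let $B_t$ denote the new value of $B$.
\item Form a query by giving the set $B_t$ to row $i$, a fresh sample from $\mu_t$ (a \emph{decoy}) to each earlier row, and $[m]$ to each later row.
\item If Bob's answer to this query is correct and $B_t\ne\emptyset$, call the round a \emph{hit}, write the bit $1$, and remove Bob's column $j_i$ from $B$. Otherwise write the bit $0$.
\end{enumerate}
After round $R$, write down $X_{ij}$ for each $j$ still in $B$. Each batch of entries is written in order of column, with $\log q$ bits per entry.

\paragraph{Decoding.} The decoder reads $M$ and repeats the same steps. At all times it knows $B$, all of the earlier rows, and the entries of the current row outside $B$. These include every visible entry of the query in step 2, so it can compute Bob's answer. When it reads the bit $1$, it learns $j_i$ and $X_{i,j_i}$ from that answer. It therefore recovers $X$, and it knows where the encoding ends.

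\paragraph{Analysis.} Let $H$ be the total number of hits. The encoding has length $|M|+gR+(gm-H)\log q$. For each value of the shared randomness it is a prefix-free code for the uniform matrix $X$. By Shannon's bound its expected length is at least $gm\log q$, so
\begin{equation}\label{eq:save}
 C\ \ge\ \E[H]\log q-gR .
\end{equation}

It remains to count the hits. Fix $s\in[g]$ and $t\in[R]$. Let $i$ be the $s$th row in the random order, let $P$ be the set of the first $s$ rows, and consider round $t$ of row $i$.

We compare the query of this round with an \emph{ideal} query $A$. This gives independent samples from $\mu_t$ to all the rows of $P$, including $i$, and gives $[m]$ to the other rows. For fixed $X$, protocol coins and $P$, let $W$ indicate that Bob is correct on $A$. Define $w$ and the functions $w_{i'}$, $i'\in P$, as in Lemma~\ref{lem:var}. We make three observations.
\begin{itemize}
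\item The ideal query is independent of $X$ and the protocol coins. Hence $\E w\ge1-\delta$.
\item Given $X$, the protocol coins and $P$, the row $i$ is uniform in $P$. Hence Lemma~\ref{lem:var} gives
\[
 \E[(w_i(A_i)-w)^2]\ \le\ \E[1-w]/s\ \le\ \delta/s .
\]
\item Given $X$, the protocol coins and the order, the distribution of $B_t$ is pointwise at most $e^{2k}\mu_t$. Indeed, fix also the decoys of the previous rounds. Then the column removed in round $\ell<t$, if any, is a function of $B_\ell$, and Lemma~\ref{lem:thin} applies.
\end{itemize}
Since $\delta=ge^{-4k}$, the last two observations give
\[
 \E[(w_i(B_t)-w)^2]\ \le\ e^{2k}\,\E[(w_i(A_i)-w)^2]\ \le\ e^{2k}\delta/s\ =\ e^{-2k}g/s .
\]
The decoys of round $t$ are independent of $B_t$, so Bob is correct on the actual query with probability exactly $\E[w_i(B_t)]$. By the Cauchy--Schwarz inequality and the first observation,
\[
 \E[w_i(B_t)]\ \ge\ 1-\delta-e^{-k}\sqrt{g/s}.
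\]
The choice of $R$ ensures $m\rho^t\ge3k$, so the third observation also gives
\[
 \Pr(B_t=\emptyset)\ \le\ e^{2k}(1-\rho^t)^m\ \le\ e^{2k-m\rho^t}\ \le\ e^{-k}.
\]
The round is therefore a hit with probability at least $1-\delta-e^{-k}(1+\sqrt{g/s})$. Summing over $s$ and $t$, and using $\sum_{s=1}^g\sqrt{g/s}\le2g$, we obtain
\[
 \E[H]\ \ge\ gR\,(1-\delta-3e^{-k}).
\]
Together with \eqref{eq:save}, this proves Lemma~\ref{lem:main}.\qed

\end{document}
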